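\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{{\mathbb Q}} \newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}} \newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}} \newcommand{\OO}{{\mathcal O}}
\newcommand{\XX}{{\mathcal X}} \newcommand{\mm}{{\mathfrak m}}
\newcommand{\qq}{{\mathfrak q}}
\DeclareMathOperator{\Gal}{Gal} \DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel} \DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{On Shafarevich-Tate Groups of Elliptic Curves Containing a Given Group}
\author{Claude}
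\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}
Let $k$ be a global field, let $E$ be an elliptic curve over $k$, and write
\[
\Sha(E/k)=\ker\Big(H^1(k,E)\longrightarrow\prod_v H^1(k_v,E)\Big)
\]
for its Shafarevich-Tate group. We say that an abelian group \emph{contains} a finite abelian group $G$ if it has a subgroup isomorphic to $G$. The heuristics of \cite{delaunay} and \cite{bklpr} predict that, for fixed $k$ and $G$, the group $\Sha(E/k)$ contains $G$ for a positive proportion of all $E$. Yet, as Biswas and Creutz point out in \cite{bc}, there has been no global field over which even one such curve is known to exist for every $G$. In this paper we prove existence for every $G$ over every global field of positive characteristic. We also show that, in characteristic zero, elements of a given prime order occur over fields of much smaller degree than was known.

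The closest earlier result is the following.

\begin{theorem}[\cite{bc}]\label{thm:old}
Let $k$ be a global function field of odd characteristic $p$, and let $G$ be a finite abelian group of order prime to $p$. Every ordinary elliptic curve over the constant field of $k$ has infinitely many quadratic twists $E/k$ such that $\Sha(E/k)$ contains $G$.
\end{theorem}

We remove the restrictions on $G$ and on the characteristic. The curves we use are not isotrivial.

\begin{theorem}\label{thm:main}
Let $k$ be any global function field and $G$ any finite abelian group. There are infinitely many pairwise non-isogenous, non-isotrivial elliptic curves $E/k$ such that $\Sha(E/k)$ contains $G$.
\end{theorem}

The Brauer group of an elliptic surface with a section over a finite field is the Shafarevich-Tate group of its generic fiber \cite[Theorem 3.1]{tate}, \cite[\S4]{grothendieck}. So we obtain:

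\begin{corollary}\label{cor:brauer}
Let $C$ be a smooth projective geometrically connected curve over a finite field. Every finite abelian group is contained in the Brauer group of a non-isotrivial elliptic surface over $C$.
\end{corollary}

The prime-to-$p$ part of $G$ is produced in Section~\ref{sec:AS}, by pulling back one rational elliptic surface along $t=u^Q-u$ and splitting the cohomology according to additive characters. Such covers were studied in \cite{pu} and \cite{gu}, and an integral form of the splitting is also the basis of \cite{bc}. In place of an explicit evaluation of Frobenius we use the Chebotarev theorem and a congruence for a point count. The $p$-part is produced in Section~\ref{sec:frobenius} by powers of the Frobenius isogeny. Descent by this isogeny was developed in \cite{ulmer}, and Shafarevich-Tate groups with large $p$-torsion appear in \cite{gu}. To reach arbitrary exponent we kill local classes while bounding the global kernel, a strategy used over number fields in \cite{cs}. The local step is an analog of the vanishing theorem of Coates and Greenberg \cite{cg}.

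We do not settle the question over $\Q$, or over any fixed number field. There it remains unknown whether elements of order $p$ occur for infinitely many primes $p$. If the field may depend on $p$, they do occur \cite{kloosterman}, and a field of degree $p$ suffices \cite{cs}, \cite{matsuno}. In all constructions known to us that apply to every prime, the degree grows at least linearly with $p$. Our second result lowers the exponent from $1$ to $1/2$.

\begin{theorem}\label{thm:numberfield}
Let $N\ge3$ be odd and squarefree, and let $r\ge1$. Let $D>3$ be a squarefree multiple of $N$ with $D\equiv3\pmod 8$, and let $h$ be the class number of $\Q(\sqrt{-D})$. There is a number field $L$ of degree $2(r+1)h$ with infinitely many elliptic curves $E/L$ such that $\Sha(E/L)$ contains $(\Z/N\Z)^r$. If $N$ is prime, $L$ can be taken of degree $(r+1)h$.
\end{theorem}

\begin{corollary}\label{cor:sqrt}
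For every odd prime $p$, some elliptic curve over a number field of degree $O(\sqrt p\,\log p)$ has an element of order $p$ in its Shafarevich-Tate group. For odd squarefree $N\ge 3$, elements of order $N$ occur in degree $O(\sqrt N(\log N)^{3/2})$.
\end{corollary}

\noindent Note that the degree in Theorem~\ref{thm:numberfield} grows with $r$, whereas in \cite{cs} and \cite{matsuno} it does not. The proof, in Sections~\ref{sec:twists} and~\ref{sec:cm}, plays the Selmer ratio of an isogeny against a bound for the rank, as in \cite{bkls} and \cite{sw}. We apply this method at the real places of a curve with complex multiplication by a field in which the primes dividing $N$ ramify. For $D$ prime these are the curves studied by Gross \cite{gross}.

\section{Artin-Schreier covers of an elliptic surface}\label{sec:AS}
We begin with two facts about abelian groups that will be used repeatedly.

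\begin{lemma}\label{lem:groups}
Let $A$ be a torsion abelian group.
\begin{enumerate}
\item If a quotient of a subgroup of $A$ contains a finite group $G$, then so does $A$.
\item Let $\alpha:(\Z/n\Z)^{r+c}\to A$ be a homomorphism. If one of the groups $\ker\alpha$ and $\operatorname{im}\alpha$ is generated by $c$ elements, then the other contains $(\Z/n\Z)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift generators of $G$. They generate a finite subgroup of $A$ having $G$ as a quotient, and hence, by duality, containing $G$. For (2), the theory of elementary divisors shows that a subgroup of $(\Z/n\Z)^{r+c}$ with $c$ generators lies in a free direct summand of rank $c$. This gives one case, and the other is its dual.
\end{proof}

Fix a prime $p$. By Deuring's theory there is a supersingular elliptic curve over $\F_p$. Let $a_1,a_2,a_3,a_4,a_6$ be its Weierstrass coefficients, and define $E_0$ over $\F_p(t)$ by
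\begin{equation}\label{eq:E0}
y^2+(a_1+t)xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\end{equation}
At $t=0$ the curve $E_0$ has good supersingular reduction. Replacing $(x,y)$ by $(t^2x,t^3y)$, we find that its reduction at $t=\infty$ is $y^2+xy=x^3$, which is split multiplicative. In particular $E_0$ is not isotrivial. Let $\XX\to\PP^1$ be the minimal proper regular model, and let $X$ be the part lying over $\A^1$.

\begin{lemma}\label{lem:count}
For every finite field $\F$ of characteristic $p$ we have $|X(\F)|\equiv1\pmod p$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:E0} is linear in $t$, so $\XX$ is a rational surface, and therefore $|\XX(\F)|\equiv1\pmod{|\F|}$. The fiber at infinity is a split polygon, so its number of $\F$-points is a multiple of $|\F|$.
\end{proof}

For $Q=p^f$ with $f\ge1$, let $E_Q$ be the curve over $\F_p(u)$ obtained from $E_0$ by the substitution
\[
t=u^Q-u .
\]
Let $\XX_Q$ be its minimal proper regular model and $X_Q$ the part over $\A^1$. The substitution is \'etale over $\A^1$, so $X_Q$ is the pullback of $X$. A bar will denote base change to $\overline\F_p$. The additive group $\F_Q$ acts on $\overline\XX_Q$ by translating $u$, and $\overline X_Q\to\overline X$ is a Galois cover with this group.

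Let $\ell\ne p$ be a prime and let $\OO$ be the ring of integers of $\Q_\ell(\zeta_p)$, a discrete valuation ring with uniformizer $\ell$. Fix a non-trivial character $\psi:\F_p\to\OO^\times$, and let $\mathcal L_\psi$ be the associated Artin-Schreier sheaf \cite{sga}. On the affine line over $\F_p$ with coordinate $a$ we have the constructible $\OO$-sheaf
\[
\mathcal V_\ell=R^2\mathrm{pr}_{!}\,\mathcal L_\psi(at)(1),\qquad \mathrm{pr}:\A^1\times X\to\A^1 .
\]
Its stalk at $a\in\overline\F_p$ is the finitely generated $\OO$-module
\[
V_a=H^2_c(\overline X,\mathcal L_\psi(at))(1).
\]
We write $\Phi$ for the geometric Frobenius of $\F_p$, and $\Phi_a$ for the geometric Frobenius of $\F_p(a)$ acting on $V_a$.

\begin{lemma}\label{lem:pieces}
\leavevmode
\begin{enumerate}
\item The $\OO$-module $H^2(\overline\XX_Q,\OO(1))/(\Phi-1)$ has
\[
\bigoplus_a V_a/(\Phi_a-1)V_a
\]
as a direct summand, where $a$ runs over representatives for the Galois orbits in $\F_Q^\times$.
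\item If $a\neq0$, then $\Phi_a$ is not the identity on $V_a\otimes\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in\F_Q$, the function $w=\sum_{i=0}^{f-1}(au)^{p^i}$ is defined over $\F_p(a)$ and satisfies $w^p-w=at$. Since $p$ is invertible in $\OO$, the decomposition according to the characters of $\F_Q$ is therefore
\[
H^i_c(\overline X_Q,\OO)=\bigoplus_{a\in\F_Q}H^i_c(\overline X,\mathcal L_\psi(at)),
\]
with $a=0$ corresponding to the trivial character. The operator $\Phi$ permutes the summands in each Galois orbit cyclically, and its $[\F_p(a):\F_p]$-th power acts on $V_a$ as $\Phi_a$.

At infinity $E_Q$ is a Tate curve whose parameter lies in $\F_p((1/t))$. Hence $\F_Q$ acts trivially on the component group and on the toric part of its reduction, and so on the cohomology of the fiber of $\overline\XX_Q$ at infinity. By the long exact sequence for the complement of this fiber, the map
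\[
H^i_c(\overline X_Q,\OO)\longrightarrow H^i(\overline\XX_Q,\OO)
\]
is an isomorphism on the parts belonging to non-trivial characters. Taking $i=2$, twisting, and passing to coinvariants, we get (1).

For (2), choose $Q$ with $a\in\F_Q$. The group $\F_Q$ acts trivially on $H^0$ and $H^4$ of $\overline\XX_Q$. The first and third Betti numbers vanish, since $\XX_Q$ is an elliptic surface over $\PP^1$ with a section and a singular fiber. Thus $H^i_c(\overline X,\mathcal L_\psi(at))\otimes\Q=0$ for $i\ne2$. With $\F=\F_p(a)$, the trace formula reads
\[
|\F|\cdot\Tr(\Phi_a\mid V_a\otimes\Q)=\sum_{P\in X(\F)}\psi\big(\Tr_{\F/\F_p}(a\,t(P))\big).
\]
By Lemma~\ref{lem:count}, the right side is an element of $\Z[\zeta_p]$ congruent to $1$ modulo $1-\zeta_p$. So the trace of $\Phi_a$ is not a rational integer, and $\Phi_a$ is not the identity.
\end{proof}

\begin{proposition}\label{prop:primetop}
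Let $M$ be prime to $p$ and let $r\ge1$. For all sufficiently divisible $f$, and $Q=p^f$, the group $\Sha(E_Q/\F_p(u))$ contains $(\Z/M\Z)^r$.
\end{proposition}

\begin{proof}
We may assume that $M=\ell^n$. The sheaf $\mathcal V_\ell/\ell^n$ is locally constant on a dense open subset of $\A^1-\{0\}$, and becomes constant on a finite \'etale cover of that subset. By the Chebotarev theorem, infinitely many closed points split completely in this cover. Choose $r$ of them, and let $f$ be a common multiple of their degrees.

Let $a\in\F_Q$ lie over one of these points, and let $V'$ be the quotient of $V_a$ by its torsion. On $V'$ we have $\Phi_a-1=\ell^nB$ for an endomorphism $B$, and $B\ne0$ by Lemma~\ref{lem:pieces}(2). Hence $V'/(\Phi_a-1)V'$ has a direct summand $\OO/\ell^m$ with $n\le m<\infty$. The surjection
\[
V_a/(\Phi_a-1)V_a\longrightarrow V'/(\Phi_a-1)V'
\]
has finite kernel, so it is surjective on torsion submodules. Therefore the torsion submodule of $V_a/(\Phi_a-1)V_a$ contains $\OO/\ell^n$.

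By Lemma~\ref{lem:pieces}(1), the torsion submodule of $H^2(\overline\XX_Q,\OO(1))/(\Phi-1)$ contains $(\OO/\ell^n)^r$. Extension of scalars from $\Z_\ell$ to $\OO$ does not change elementary divisors, so $H^2(\overline\XX_Q,\Z_\ell(1))/(\Phi-1)$ contains $(\Z/\ell^n\Z)^r$. The Hochschild-Serre spectral sequence and the Kummer sequence give, respectively, an injection and a surjection
\[
H^2(\overline\XX_Q,\Z_\ell(1))/(\Phi-1)\hookrightarrow H^3(\XX_Q,\Z_\ell(1)),
\]
\[
\Br(\XX_Q)[\ell^\infty]\twoheadrightarrow H^3(\XX_Q,\Z_\ell(1))_{\mathrm{tors}} .
\]
Since $\Br(\XX_Q)\simeq\Sha(E_Q/\F_p(u))$, the proposition follows from Lemma~\ref{lem:groups}(1).
\end{proof}

\section{The Frobenius isogeny}\label{sec:frobenius}
In this section $k$ is a global function field of characteristic $p$, and $E$ is a non-isotrivial elliptic curve over $k$ with good supersingular reduction at a place $v$. Let
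\[
F^n:E\longrightarrow E^{(p^n)},\qquad V^n:E^{(p^n)}\longrightarrow E
\]
be the $n$-th iterate of Frobenius and its dual. Cohomology of finite group schemes is flat cohomology.

We need two duality theorems. By \cite[Theorem III.7.8]{milne}, the Tate pairing identifies $H^1(k_v,E)$ with the Pontryagin dual $E(k_v)^\vee$. An isogeny and its dual are adjoint for this pairing. By the main theorem of \cite{gt}, there is an exact sequence
\begin{equation}\label{eq:CT}
H^1(k,E)[p^\infty]\longrightarrow\bigoplus_w H^1(k_w,E)[p^\infty]\longrightarrow T^\vee,
\end{equation}
where $T=\varprojlim\Sel_{p^n}(E/k)$ is a finitely generated $\Z_p$-module. Neither result assumes that $\Sha(E/k)$ is finite.

Let $\mm$ be the maximal ideal of the ring of integers of $k_v$, and let $\hat E$ be the formal group of $E$ at $v$. Define
\[
H=\{\xi\in H^1(k,E)[p^\infty] : \xi_w=0 \text{ for all } w\neq v\}.
\]

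\begin{lemma}\label{lem:big}
The group $H$ contains $(\Z/p^a\Z)^s$ for all $a$ and $s$.
\end{lemma}

\begin{proof}
Since $E(k_v)[p]$ is finite, the pro-$p$ group $\hat E(\mm^i)$ is torsion-free for large $i$. Multiplication by $p$ factors through Frobenius, so it maps $\hat E(\mm^i)$ into $\hat E(\mm^{pi})$, a subgroup of index at least $p^i$. Thus $\hat E(\mm^i)^\vee$ is divisible and its $p$-torsion has dimension at least $i$. It therefore contains $(\Z/p^a\Z)^i$. It is a quotient of $H^1(k_v,E)[p^\infty]$, so the latter group contains $(\Z/p^a\Z)^i$ for every $i$.

By~\eqref{eq:CT}, the image of $H$ in $H^1(k_v,E)[p^\infty]$ is the kernel of a homomorphism to $T^\vee$. The number of generators of a finite subgroup of $T^\vee$ is at most that of $T$. Now apply both parts of Lemma~\ref{lem:groups}.
\end{proof}

\begin{lemma}\label{lem:kernel}
There is a constant $c$ such that, for every $n$, the kernel of $F^n:H\to H^1(k,E^{(p^n)})$ is a finite group generated by $c$ elements.
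\end{lemma}

\begin{proof}
Let $U$ be the open curve on which $E$ has good ordinary reduction. It is non-empty because $E$ is not isotrivial, and it does not contain $v$. Let $\mathcal E\to U$ be the model of $E$. By \cite[Lemma II.5.5]{milne}, $H^1(U,\mathcal E)$ is the subgroup of $H^1(k,E)$ consisting of the classes that vanish at every place of $U$, and similarly for $\mathcal E^{(p^n)}$. So $H\subset H^1(U,\mathcal E)$, and the kernel in question lies in the image of $H^1(U,C_n)$, where $C_n$ is the kernel of $F^n$ on $\mathcal E$.

The group scheme $C_n$ is \'etale locally isomorphic to $\mu_{p^n}$. Multiplication by $p$ on $C_n$ factors as
\[
C_n\longrightarrow C_n/C_1\simeq C_{n-1}\longrightarrow C_n .
\]
The last map is injective on $H^1$, since its cokernel is infinitesimal and has no non-zero section over $U$. Hence every element of $H^1(U,C_n)[p]$ comes from $H^1(U,C_1)$.

Now $C_1$ becomes isomorphic to $\mu_p$ over a finite \'etale cover $U'\to U$ of degree dividing $p-1$, and $H^1(U,C_1)$ injects into $H^1(U',\mu_p)$. This last group is finite by Kummer theory, because the unit group and the Picard group of $U'$ are finitely generated. Let $c$ be its dimension over $\F_p$. Then $H^1(U,C_n)$ is killed by $p^n$ and has $p$-torsion of dimension at most $c$. So it is finite and generated by $c$ elements, and the same holds for each of its subquotients.
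\end{proof}

\begin{lemma}\label{lem:local}
If $\xi\in H$, then $F^n\xi\in\Sha(E^{(p^n)}/k)$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Only the place $v$ needs attention. View $\xi_v$ as a character of $E(k_v)$. It has $p$-power order and vanishes on $\hat E(\mm^i)$ for some $i$. We must show that it vanishes on the image of $V^n$ when $n$ is large.

A supersingular curve has no point of order $p$. So $E^{(p^n)}(k_v)$ is the product of $\hat E^{(p^n)}(\mm)$ and a finite group of order prime to $p$, and the second factor may be ignored. The reduction of $V:E^{(p^{j+1})}\to E^{(p^j)}$ is inseparable. Hence $V$ is given on formal groups by an integral power series with no constant term and with linear coefficient in $\mm$, and such a series maps $\mm^e$ into $\mm^{e+1}$ for all $e\ge1$. It follows that
\[
V^n\big(\hat E^{(p^n)}(\mm)\big)\subset\hat E(\mm^{n+1}),
\]
and any $n\ge i$ will do.
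\end{proof}

\begin{proposition}\label{prop:ppart}
For all $a$ and $r$, the group $\Sha(E^{(p^n)}/k)$ contains $(\Z/p^a\Z)^r$ once $n$ is sufficiently large.
\end{proposition}

\begin{proof}
Take $c$ as in Lemma~\ref{lem:kernel}. By Lemma~\ref{lem:big}, $H$ has a subgroup isomorphic to $(\Z/p^a\Z)^{r+c}$. For large $n$, Lemma~\ref{lem:local} shows that $F^n$ maps this subgroup into $\Sha(E^{(p^n)}/k)$. The kernel is generated by $c$ elements, so Lemma~\ref{lem:groups}(2) applies.
\end{proof}

\section{Shafarevich-Tate groups over function fields}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G=(\Z/N\Z)^r$. Write $k$ as a finite separable extension of $\F_p(u)$, say of degree $d$, and put $Nd=p^aM$ with $p\nmid M$. By Proposition~\ref{prop:primetop}, there are infinitely many $Q$ for which $\Sha(E_Q/\F_p(u))$ contains $(\Z/M\Z)^r$.

Fix such a $Q$. The curve $E_Q$ is not isotrivial and has good supersingular reduction at $u=0$. By Proposition~\ref{prop:ppart} we can choose $n$ so that, for $E=E_Q^{(p^n)}$, the group $\Sha(E/\F_p(u))$ contains $(\Z/p^a\Z)^r$. An isogeny of $p$-power degree induces an isomorphism on the prime-to-$p$ parts of Shafarevich-Tate groups. Hence $\Sha(E/\F_p(u))$ contains $(\Z/Nd\,\Z)^r$.

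The kernel of the restriction map $\Sha(E/\F_p(u))\to\Sha(E/k)$ is killed by $d$. So the image of our subgroup has $(\Z/N\Z)^r$ as a quotient, and $\Sha(E/k)$ contains $G$ by Lemma~\ref{lem:groups}(1).

It remains to distinguish the curves. A non-isotrivial elliptic curve over $\F_p(t)$ has conductor of degree at least $4$, so $E_0$ has a place of bad reduction other than $\infty$. Thus $E$ has at least $Q$ singular geometric fibers over the $u$-line. Bad reduction persists at every place where $k/\F_p(u)$ is unramified, so the degree of the conductor of $E/k$ tends to infinity with $Q$. The curves therefore lie in infinitely many isogeny classes.
\end{proof}

\section{Quadratic twists over number fields}\label{sec:twists}
Let $E$ be an elliptic curve over a number field $L$. For a character $\chi$ of $G_L=\Gal(\overline L/L)$ of order at most $2$, we use a superscript $\chi$ to denote quadratic twists of curves and isogenies. Let $\phi:E\to E'$ be an isogeny of odd prime degree $p$, with dual $\hat\phi$. For each place $w$ put
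\[
c_w(\phi)=\frac{|E'(L_w)/\phi E(L_w)|}{|E(L_w)[\phi]|},\qquad c(\phi)=\prod_w c_w(\phi).
\]
Cassels' formula \cite{cassels} states that
\begin{equation}\label{eq:cassels}
c(\phi)=\frac{|\Sel_\phi(E/L)|}{|\Sel_{\hat\phi}(E'/L)|}\cdot\frac{|E'(L)[\hat\phi]|}{|E(L)[\phi]|}.
\end{equation}
Each $c_w(\phi)$ is an integral power of $p$. The following computation is standard; compare \cite[\S2]{sw}.

\begin{lemma}\label{lem:ratios}
\leavevmode
\begin{enumerate}
\item If $w\nmid p$ is a finite place of good reduction for $E$, then $c_w(\phi^\chi)=1$ for every $\chi$. If moreover $\chi$ is ramified at $w$, then $E^\chi(L_w)[p]=0$.
\item If $w$ is real, then $c_w(\phi^\chi)$ equals $1$ for one of the two possible local components $\chi_w$, and $1/p$ for the other.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $c_w(\phi^\chi)$ is the ratio of the orders of the $p$-primary torsion subgroups of $E'^\chi(L_w)$ and $E^\chi(L_w)$. If $\chi$ is unramified these orders agree, because isogenous curves over a finite field have the same number of points. If $\chi$ is ramified, inertia acts on $p$-power torsion through $\chi$, and both groups vanish. In (2) the cokernel is killed by both $2$ and $p$, and complex conjugation fixes the kernel for exactly one of the two twists.
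\end{proof}

To bound the rank we use the twisting argument of Mazur and Rubin \cite{mr}. We give the proof, since we have to prescribe local components.

\begin{lemma}\label{lem:twist}
Suppose that $\Gal(L(E[2])/L)\simeq S_3$. Let $\Sigma$ be a finite set of places, and for each $w\in\Sigma$ prescribe a local character of order at most $2$. Then there is a $\chi$ with these local components such that $E^\chi(L)$ has rank at most $1$.
\end{lemma}

\begin{proof}
Enlarge $\Sigma$ so that it contains the infinite places, the places above $2$ and the places of bad reduction. Put $W=E[2]$, and regard every $\Sel_2(E^\chi/L)$ as a subgroup of $H^1(L,W)$. Characters with the prescribed components exist by weak approximation. Choose one, $\chi$, for which $S=\Sel_2(E^\chi/L)$ has minimal dimension. It suffices to prove that $\dim S\le1$, so suppose that $\xi_1,\xi_2\in S$ are independent.

Let $\Sigma'$ be the union of $\Sigma$ and the set of places where $\chi$ ramifies. Choose a modulus $\mathfrak f$ such that every element congruent to $1$ modulo $\mathfrak f$ is a square at all places of $\Sigma'$. Let $R$ be the compositum of $L(W)$ and the ray class field modulo $\mathfrak f$. The subgroup $\Gal(R/L(W))$ is central in $\Gal(R/L)$, and $H^0(S_3,W)=H^1(S_3,W)=0$. Hence $H^1(R/L,W)=0$, and $\xi_1,\xi_2$ restrict to independent equivariant homomorphisms $G_R\to W$. As $W$ is absolutely irreducible, together they map $G_R$ onto $W^2$.

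By the Chebotarev theorem there is a prime $\qq\notin\Sigma'$, split completely in $R$, such that the values of $\xi_1$ and $\xi_2$ at its Frobenius form a basis of $W$. Thus $S$ maps onto the two-dimensional space $H^1_{\mathrm{ur}}(L_\qq,W)$. Also $\qq=(\pi)$ with $\pi\equiv1\pmod{\mathfrak f}$. Let $\eta$ be the character of $L(\sqrt\pi)/L$. It is trivial at the places of $\Sigma'$ and ramified only at $\qq$. So $\chi\eta$ has the prescribed components, and the Selmer conditions for $\chi$ and $\chi\eta$ agree away from $\qq$.

Consider the group of classes satisfying these conditions at all places other than $\qq$. By the reciprocity law, its image in $H^1(L_\qq,W)$ is isotropic for the Tate pairing. The image contains $H^1_{\mathrm{ur}}(L_\qq,W)$, which is its own orthogonal complement, so the two are equal. On the other hand, the local Selmer condition for a ramified twist of a curve with good reduction at an odd place meets $H^1_{\mathrm{ur}}$ trivially \cite[Lemma 2.11]{mr}. Therefore
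\[
\Sel_2(E^{\chi\eta}/L)\subset\ker\big(S\to H^1_{\mathrm{ur}}(L_\qq,W)\big).
\]
The right side has dimension $\dim S-2$, contrary to the choice of $\chi$.
\end{proof}

\begin{proposition}\label{prop:real}
Let $K$ be a number field with a real place. Let $E/K$ be an elliptic curve with $\Gal(K(E[2])/K)\simeq S_3$ and with a Galois-stable cyclic subgroup $C$ of odd squarefree order $N>1$. For each $r\geq1$ there is an extension $L/K$ of degree $2(r+1)$ with infinitely many elliptic curves over $L$ whose Shafarevich-Tate groups contain $(\Z/N\Z)^r$. If $N$ is prime, there is such an extension of degree $r+1$.
\end{proposition}

\begin{proof}
For $p\mid N$ let $\phi_p:E\to E/C[p]$ be the quotient map. Let $\Sigma$ consist of the infinite places of $K$, the places dividing $N$ and the places of bad reduction. Fix a real place $v_0$, and put
\[
\lambda_p^+=\sum_{v\in\Sigma}\log_p c_v(\phi_p).
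\]
Define $\lambda_p^-$ in the same way, except that at $v_0$ the isogeny is twisted by the sign character. These are integers, and $\lambda_p^+-\lambda_p^-=\pm1$ by Lemma~\ref{lem:ratios}(2).

We now choose non-negative integers $n_+$ and $n_-$ such that
\begin{equation}\label{eq:exponent}
e_p=n_+\lambda_p^++n_-\lambda_p^-\quad\text{satisfies}\quad |e_p|\ge r+1\quad\text{for all } p\mid N.
\end{equation}
In general take $n_+=n_-=r+1$, which works because $\lambda_p^++\lambda_p^-$ is odd. If $N=p$ is prime, pick a sign $\epsilon$ with $\lambda_p^\epsilon\ne0$, and take $n_\epsilon=r+1$ and $n_{-\epsilon}=0$. Put $n=n_++n_-$.

By weak approximation, there is a monic polynomial of degree $n$ over $K$ that has $n$ distinct roots in $K_v$ for each $v\in\Sigma$, and is Eisenstein at some other place, unramified in $K(E[2])$. It defines an extension $L/K$ of degree $n$ in which $\Sigma$ splits completely and which is linearly disjoint from $K(E[2])$.

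Apply Lemma~\ref{lem:twist} over $L$, with the following prescription. The character $\chi$ is non-trivial at $n_-$ of the places above $v_0$, is trivial at all other places above $\Sigma$, and is ramified at some finite place $w_0$ not above $\Sigma$. We obtain a $\chi$ for which $E^\chi(L)$ has rank at most $1$, and by varying $w_0$ we obtain infinitely many. By Lemma~\ref{lem:ratios}(1), no curve isogenous to $E^\chi$ over $L$ has a rational point of order $p$ for any $p\mid N$, and
\[
c(\phi_p^\chi)=p^{e_p}.
\]

Suppose that $e_p>0$. By~\eqref{eq:cassels} and~\eqref{eq:exponent}, the Selmer group of $\phi=\phi_p^\chi:E^\chi\to E'$ has dimension at least $r+1$. In the exact sequence
\[
0\longrightarrow E'(L)/\phi E^\chi(L)\longrightarrow\Sel_\phi(E^\chi/L)\longrightarrow\Sha(E^\chi/L)[\phi]\longrightarrow0
\]
the first group is a quotient of $E'(L)/pE'(L)$, and so has dimension at most $1$. Hence $\Sha(E^\chi/L)$ contains $(\Z/p\Z)^r$. If $e_p<0$, the same argument applied to the dual isogeny shows that $\Sha((E/C[p])^\chi/L)$ contains $(\Z/p\Z)^r$.

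Finally, let $C'$ be the sum of the groups $C[p]$ with $e_p<0$. For each $p\mid N$, the curve $E/C'$ is related by an isogeny of degree prime to $p$ to $E$ if $e_p>0$, and to $E/C[p]$ if $e_p<0$. So $\Sha((E/C')^\chi/L)$ contains $(\Z/N\Z)^r$. As $\chi$ varies, these twists fall into infinitely many isomorphism classes over $L$.
\end{proof}

\section{Complex multiplication}\label{sec:cm}

\begin{proof}[Proof of Theorem~\ref{thm:numberfield}]
Let $\mathfrak o$ be the ring of integers of $\Q(\sqrt{-D})$. Our hypotheses imply that $\mathfrak o^\times=\{\pm1\}$ and that $2$ is inert. The number $j(\mathbb C/\mathfrak o)$ is real, and generates a field $K$ of degree $h$. Let $E/K$ be an elliptic curve with this invariant. Its endomorphisms are defined over the Hilbert class field $K'=K(\sqrt{-D})$, and $\Gal(K'/K)$ acts on them by complex conjugation. We check the hypotheses of Proposition~\ref{prop:real}.

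Every prime dividing $N$ ramifies in $\mathfrak o$, so $N\mathfrak o=\mathfrak a^2$ for an ideal $\mathfrak a$ with $\bar{\mathfrak a}=\mathfrak a$. Hence $E[\mathfrak a]$ is a Galois-stable cyclic subgroup of order $N$.

The group $E[2]$ is a line over $\mathfrak o/2\mathfrak o=\F_4$. By the theory of complex multiplication, $K'(E[2])$ is the ray class field of conductor $2$, which has degree $3$ over $K'$. So $G_{K'}$ acts on $E[2]$ through all of $\F_4^\times$. An element of $G_K$ outside $G_{K'}$ acts conjugate-linearly, and does not commute with $\F_4^\times$. Thus $\Gal(K(E[2])/K)\simeq S_3$, and Proposition~\ref{prop:real} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
The class number formula gives $h\le\pi^{-1}\sqrt D\,(2+\log D)$. Take $D=mN$, where $m$ is the least prime that does not divide $N$ and is congruent to $3N$ modulo $8$. Then $D$ is squarefree, $D>3$ and $D\equiv3\pmod8$. If $N$ is prime, then $m$ is bounded by an absolute constant. In general $m=O(\log N)$, by the prime number theorem for the progressions modulo $8$. Now apply Theorem~\ref{thm:numberfield} with $r=1$.
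\end{proof}

\end{document}
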